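\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\title{The spectral gap of the pancake graphs.
Burnt and coloured pancakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Cayley graphs of the groups $\Z_m\wr S_n$ generated by prefix
reversals. Comparing consecutive members of this family, we show that the
second eigenvalue is detected by one pancake or by two neighbouring pancakes.
Then we prove the conjecture of Blanco and Buehrle that the spectral gap tends
to $1$ for $m=2$ and to $2$ for $m\ge3$, and find the next term of the
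asymptotics. The main example is the burnt pancake graph. For it we prove, for
every $n$, the conjecture of Greaves and Zhu that the gap equals that of the
one-pancake Schreier graph. For fixed $m$ and large $n$, their conjecture holds
if and only if $m\le6$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we study the spectral gap, i.e., the difference between the two
largest adjacency eigenvalues, of the generalized pancake graph $\PP_m(n)$. The
vertices of this graph are the stacks of $n$ distinct pancakes, each having a
colour in $\Z_m$. An edge corresponds to turning over several top pancakes and
changing all their colours by $+1$, or all by $-1$. For $m=1$ this is the
ordinary pancake graph, and for $m=2$ it is the burnt pancake graph of Gates
and Papadimitriou \cite{GP}. Following a single pancake, we obtain a Schreier
graph with $mn$ vertices whose spectrum is contained in that of $\PP_m(n)$. The
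question is whether this small graph already determines the gap, as happens for
Cayley graphs generated by transpositions according to Aldous' conjecture,
proved in \cite{CLR}.

For $m=1$ the answer is known. Gunnells, Scott, and Walden \cite{GSW} computed
the spectrum of the Schreier graph, and Cesi \cite{C} proved that the Cayley
graph has the same gap, equal to $1$ for $n\ge3$; see also \cite{CT}. For
$m\ge2$, Blanco and Buehrle \cite{BB1,BB2} found integer eigenvalues which show
that the gap is at most $1$ for $m=2$ and at most $2$ for $m\ge3$. They
conjectured that the gap tends to these values as $n\to\infty$
(\cite[Conjecture~9(ii)]{BB1}, \cite[Conjecture~6.2]{BB2}; a combined statement
is \cite[Conjecture~1]{GZ}). Greaves and Zhu \cite{GZ} proved that both upper
bounds are strict. They also conjectured that the gaps of $\PP_m(n)$ and of its
Schreier graph coincide for all $m$ and all $n\ge2$ \cite[Conjecture~2]{GZ}.

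We prove the first conjecture in a more precise form. Let $\gamma_m(n)$ denote
the gap for $m=2$, and half of the gap for $m\ge3$. Then for fixed $m$
\begin{equation}\label{main}
\gamma_m(n)=1-\frac{\kappa_m}{n}+O\Big(\frac{\log n}{n^2}\Big),
\end{equation}
where
\begin{equation}\label{kappa}
\kappa_m=\begin{cases}
1,& m=2,4,6,\\
\cos^2(\pi/m),& m=3,5,\\
\cos(2\pi/m)+\cos^2(2\pi/m),& m\ge7.
\end{cases}
\end{equation}
The answer to the second conjecture depends on $m$. It is true for all $n\ge2$
if $m=2$ or $m=4$. In particular, the gap of the burnt pancake graph is the
least eigenvalue of an explicit matrix of order $n$. It is true for all large
$n$ if $m=3,5,6$, and false for all large $n$ if $m\ge7$. The correct general
statement is that the gap is determined by {\it two} pancakes. We prove this
for all $n$ if $m$ is even, and for large $n$ if $m$ is odd. We do not
determine the thresholds in the assertions about large $n$.

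The usual induction along the chain of subgroups, used in \cite{C}, bounds the
gap from below by the minimum of the previous gap and the gap of the Schreier
graph. Such a bound cannot grow with $n$; for burnt pancakes it never exceeds
$\gamma_2(2)=2-\sqrt2$. We use many more copies of $\PP_m(n-1)$ inside
$\PP_m(n)$, namely those obtained by gluing two neighbouring pancakes together.
The idea of treating neighbours as a block goes back to \cite{GP}, and unbroken
adjacencies were used as slowly changing statistics of reversal chains by
Durrett \cite{D}. Averaging over smaller copies is the method of Garland
\cite{G} and of Carlen, Carvalho, and Loss \cite{CCL}. In our situation it
gains the factor $n/(n-1)$ on functions with zero mean on every copy, whereas
the gap itself can grow at most by the factor $(n+1)/n$. This small discrepancy
locates the second eigenvalue exactly.

The paper is organized as follows. The second section introduces the Laplacian
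and the one-pancake operators. In the third section we compare the graphs with
$n$ and $n-1$ pancakes. The fourth section is devoted to the two-pancake
operators; it contains an intertwining relation which, for certain values of
the parameters, reduces two pancakes to one. In the fifth section we apply this
relation to burnt pancakes and find the second eigenvalue together with its
multiplicity. In the last section we prove formula \eqref{main} and compare the
two gaps for all $m$.

\section{Main definitions}

Throughout, $m\ge2$, $\zeta=e^{2\pi i/m}$, and
$$
T_m=\{\cos(2\pi q/m)\mid q\in\Z_m\}.
$$
Scalar products of functions on finite sets are taken with respect to the
counting measure. Inequalities between symmetric operators are understood in
the sense of quadratic forms.

\begin{definition}
A stack is a sequence $x=(a_1^{i_1},\dots,a_n^{i_n})$, read from top to bottom,
where $a_1,\dots,a_n$ is a permutation of the pancakes $1,\dots,n$ and
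$i_1,\dots,i_n\in\Z_m$ are their colours. The set of stacks is denoted by
$\Omega_n$. The flips $r_k^{\pm}$, $k=1,\dots,n$, are the maps
$$
r_k^{\pm}x=(a_k^{i_k\pm1},\dots,a_1^{i_1\pm1},a_{k+1}^{i_{k+1}},\dots,a_n^{i_n}).
$$
The graph $\PP_m(n)$ has vertex set $\Omega_n$ and edges $\{x,r_k^\pm x\}$.
\end{definition}

The maps $r_k^+$ and $r_k^-$ are inverse to each other, and they coincide for
$m=2$. The graph is connected: one can bring any pancake to the top, adjust its
colour by $r_1^\pm$, send it to the bottom, and continue by induction.

\begin{definition}
The Laplacian is the operator
$$
(Lf)(x)=\sum_{k=1}^n\Big(f(x)-\frac{f(r_k^+x)+f(r_k^-x)}2\Big)
$$
on complex functions on $\Omega_n$. Its least nonzero eigenvalue is denoted by
$\gamma_m(n)$.
\end{definition}

The adjacency operator of $\PP_m(n)$ is $n-L$ for $m=2$ and $2(n-L)$ for
$m\ge3$, so this notation agrees with the Introduction. The number
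$\gamma_m(n)$ is the minimum of $\E_n(f)/\|f\|^2$ over nonzero functions with
zero sum, where
$$
\E_n(f)=\langle f,Lf\rangle
=\frac14\sum_{x\in\Omega_n}\sum_{k,\pm}|f(x)-f(r_k^\pm x)|^2 .
$$

On functions on $\{1,\dots,\ell\}$ consider the symmetric operators
$$
(Dv)(u)=d\,v(u),\qquad (Hv)(u)=\sum_{u'=1}^{d}v(u'),
\qquad\text{where } d=\ell+1-u.
$$

\begin{definition}
The one-pancake operator of order $\ell$ is $K_t=D-tH$, where $-1\le t\le1$.
Unless otherwise stated, $\ell=n$. For $t<1$, the least eigenvalue of the
operator $K_t$ of order $n$ is denoted by $\mu_n(t)$.
\end{definition}

Denote by $\chi(a)$ and $\pi(a)$ the colour and the position of a pancake $a$
in a stack. If $\pi(a)=u$, then the flips with $k<u$ do not affect $a$, and the
flips with $k=u,\dots,n$ send it to the positions $1,\dots,n+1-u$. Hence the
functions
\begin{equation}\label{onepancake}
\zeta^{q\chi(a)}v(\pi(a))
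\end{equation}
with fixed $a$ and $q$ form an invariant subspace, on which $L$ acts by
$v\mapsto K_tv$ with $t=\cos(2\pi q/m)$. The direct sum of these operators over
$q\in\Z_m$ is the Laplacian of the Schreier graph; cf.\ \cite{BB2,GZ}. We
denote its least nonzero eigenvalue by $\gamma^{(1)}_m(n)$. Thus
$\gamma_m(n)\le\gamma_m^{(1)}(n)$, and the conjecture of Greaves and Zhu
asserts that equality holds.

\begin{lemma}\label{basic}
The one-pancake operators of order $\ell$ have the following properties.

{\rm1)} $K_1$ annihilates the constants, and $K_1\ge1$ on functions with zero
sum.

{\rm2)} $K_t\ge\min(\frac12,1-t)\,D$.

{\rm3)} If $\ell\ge2$, then the least eigenvalue of $K_t$ is at most $1$, and
$K_{-1}$ has exactly one eigenvalue less than $1$, counted with multiplicity.
\end{lemma}

\begin{proof}
Clearly, $K_1$ annihilates the constants. If $v$ has zero sum, then
$$
\langle v,K_1v\rangle=\frac12\sum_{u+u'\le\ell+1}|v(u)-v(u')|^2
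\ge\sum_u|v(u)-v(1)|^2\ge\|v\|^2 .
$$

The operator $D^{-1}H$ sends $u^j$ to $d^{-1}(1^j+\dots+d^j)$. This is a
polynomial in $u$ of degree $j$ with leading coefficient $(-1)^j/(j+1)$.
Therefore these numbers, for $j=0,\dots,\ell-1$, are the eigenvalues of
$D^{-1}H$ (a standard argument for Gibbs samplers, see \cite{DKS}). It follows
that $-\frac12D\le H\le D$, which gives 2).

For $\ell\ge2$ the last diagonal entry of $K_t$ equals $1$, so the least
eigenvalue is at most $1$. For $t=-1$ the inequality is strict, because the
last basis vector is not an eigenvector. Finally, $K_{-1}\ge\frac12D\ge1$ on
the hyperplane $v(\ell)=0$.
\end{proof}

\begin{corollary}\label{schreier}
For $n\ge2$ we have
$\gamma_m^{(1)}(n)=\min\{\mu_n(t)\mid t\in T_m,\ t\ne1\}\le1$.
\end{corollary}

\section{The inductive family of pancake graphs}

In this section $n\ge2$ and $m$ is even, so that the parity of a colour is well
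defined. For an ordered pair $w=(a^i,b^j)$ of distinct coloured pancakes and
$z\in\Z_m$, set
$$
w^z=\begin{cases}(a^{i+z},b^{j+z})&\text{if $z$ is even},\\
(b^{j+z},a^{i+z})&\text{if $z$ is odd}.\end{cases}
$$
This is a free action of $\Z_m$ on such pairs.

\begin{definition}
An inner bond is an orbit of this action. A bottom bond is a coloured pancake.
A stack $(a_1^{i_1},\dots,a_n^{i_n})$ has $n$ bonds: for $k<n$ its $k$th bond
is the orbit of $(a_k^{i_k},a_{k+1}^{i_{k+1}})$, and its $n$th bond is
$a_n^{i_n}$. We say that the flips $r_k^\pm$ cut the $k$th bond. The set of
stacks having a bond $\beta$ is denoted by $\Omega_\beta$, and its
characteristic function is called the indicator of $\beta$.
\end{definition}

\begin{lemma}\label{glue}
If $f$ is orthogonal to the indicators of all bonds, then
$$
\E_n(f)\ge\frac{n}{n-1}\,\gamma_m(n-1)\,\|f\|^2 .
$$
\end{lemma}

\begin{proof}
Let $\beta$ be the orbit of $w$. Every stack in $\Omega_\beta$ contains exactly
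one pair $w^z$ in consecutive positions. Replace this pair by a single new
pancake of colour $z$. A flip $r_k^\pm$ that moves the whole pair turns $w^z$
into $w^{z\pm1}$. So, after renaming the pancakes, we obtain a bijection
$\Omega_\beta\to\Omega_{n-1}$ under which the flips that do not cut $\beta$
correspond exactly to the flips of $\Omega_{n-1}$. For a bottom bond, such a
bijection is given by removing the bottom pancake.

Let $f_\beta$ be the restriction of $f$ to $\Omega_\beta$, regarded as a
function on $\Omega_{n-1}$. By assumption, it has zero sum. Every stack has $n$
bonds, and every flip cuts exactly one of them. Therefore
$$
(n-1)\,\E_n(f)=\sum_\beta\E_{n-1}(f_\beta)
\ge\gamma_m(n-1)\sum_\beta\|f_\beta\|^2=n\,\gamma_m(n-1)\,\|f\|^2 .\qedhere
$$
\end{proof}

\begin{lemma}\label{delete}
We have $\gamma_m(n)\le\frac{n+1}{n}\,\gamma_m(n-1)$.
\end{lemma}

\begin{proof}
Consider the map $\Omega_n\to\Omega_{n-1}$ that removes the pancake $n$. A
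point of a fibre is determined by the position $p$ and the colour of this
pancake. The flip $r_k^\pm$ induces $r_k^\pm$ if $k<p$, and $r_{k-1}^\pm$ if
$k\ge p$, where $r_0^\pm$ is the identity. Thus for $1\le j\le n-1$ the flip
$r_j^\pm$ is induced twice if $p=j+1$, and once otherwise. Hence the pullback
$\tilde f$ of a function $f$ on $\Omega_{n-1}$ satisfies
$$
\|\tilde f\|^2=nm\,\|f\|^2,\qquad \E_n(\tilde f)=(n+1)m\,\E_{n-1}(f).
$$
If $f$ has zero sum, then so does $\tilde f$, and the lemma follows.
\end{proof}

\begin{thm}\label{bonds}
Let $m$ be even and $n\ge2$. The eigenspace of $L$ with eigenvalue
$\gamma_m(n)$ is spanned by the orthogonal projections to it of the indicators
of bonds.
\end{thm}

\begin{proof}
Otherwise this eigenspace contains a nonzero function orthogonal to all the
indicators. Then Lemmas~\ref{glue} and \ref{delete} give
$$
\gamma_m(n)\ge\frac n{n-1}\,\gamma_m(n-1)>\frac{n+1}n\,\gamma_m(n-1)
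\ge\gamma_m(n),
$$
a contradiction.
\end{proof}

\section{Two-pancake operators}

We now describe invariant subspaces that contain the indicators of bonds. Let
$n\ge2$. We record two positions $u<u+d$ in a stack as a point of the triangle
$$
\Delta=\{(u,d,e)\in\Z^3\mid u,d,e\ge1,\ u+d+e=n+1\}.
$$
The letters $d$ and $e$ will also denote the operators of multiplication by
these coordinates. Set
$$
(Xf)(u,d,e)=\sum_{u'=1}^{d}f(u',u+d-u',e),\quad
(Yf)(u,d,e)=\sum_{u'=1}^{e}f(u',d,u+e-u').
$$
Thus $d-tX$ is a direct sum of operators $K_t$ of various orders, one for each
line $e=\mathrm{const}$. The same holds for $e-tY$ and the lines
$d=\mathrm{const}$.

\begin{definition}
For $-1\le t\le1$ and $\varepsilon=\pm1$, the two-pancake operator acts on
pairs of functions on $\Delta$ by the formula
$$
M_{t,\varepsilon}(f,g)=
\big((d+e)f-tXf-Yg,\ \ (d+e)g-\varepsilon tXg-Yf\big).
$$
For $|t|<1$, its least eigenvalue is denoted by $\nu_n(t,\varepsilon)$.
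\end{definition}

We have $M_{t,\varepsilon}=M'+M''$, where
$$
M'(f,g)=\big((d-tX)f,\,(d-\varepsilon tX)g\big),\qquad
M''(f,g)=(ef-Yg,\ eg-Yf).
$$
For points $y=(u,d,e)$ and $y'=(u',d',e')$ of $\Delta$, write $y\sim y'$ if
$d=d'$ and $u'\le e$. This relation is symmetric, and $y$ is related to exactly
$e$ points. Hence for $h=(f,g)$
\begin{equation}\label{Mtwo}
\langle h,M''h\rangle=\sum_{y\sim y'}|f(y)-g(y')|^2\ge0,
\end{equation}
the sum being over ordered pairs. Together with Lemma~\ref{basic}, this gives
\begin{equation}\label{coercive}
M_{t,\varepsilon}\ge M'\ge\min(\tfrac12,1-|t|)\,d .
\end{equation}
In particular, $\nu_n(t,\varepsilon)>0$.

Call the sign $\varepsilon$ {\it admissible} if $\varepsilon=1$ or $m$ is even.
Fix pancakes $a\ne b$, an element $q\in\Z_m$, and an admissible sign
$\varepsilon$. Put $t=\cos(2\pi q/m)$, and define $q'\in\Z_m$ by
$\zeta^{q+q'}=\varepsilon$, so that $\cos(2\pi q'/m)=\varepsilon t$. To a pair
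$(f,g)$ we assign the function on $\Omega_n$ equal to
\begin{equation}\label{twopancake}
\zeta^{q\chi(a)+q'\chi(b)}\cdot
\begin{cases}f(u,d,e)&\text{if $a$ lies above $b$},\\
\varepsilon\,g(u,d,e)&\text{if $b$ lies above $a$},\end{cases}
\end{equation}
where $u<u+d$ are the positions of the two pancakes. The $d$ values of $k$ with
$u\le k<u+d$ move only the upper pancake and produce the operator $X$. The $e$
values $k\ge u+d$ interchange the order of the pancakes, multiply the first
factor in \eqref{twopancake} by $\varepsilon$, and produce the operator $Y$.
Consequently, the functions \eqref{twopancake} form an invariant subspace on
which $L$ acts as $M_{t,\varepsilon}$.

Let $\sigma$ be the characteristic function of the line $d=1$ in $\Delta$, and
let $\delta_1,\dots,\delta_n$ be the standard basis of the functions on
$\{1,\dots,n\}$.

\begin{definition}
The bond functions are the functions \eqref{onepancake} with $v=\delta_n$ and
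the functions \eqref{twopancake} with $f=g=\sigma$.
\end{definition}

\begin{lemma}\label{span}
For even $m$, the bond functions span the same space as the indicators of
bonds.
\end{lemma}

\begin{proof}
For bottom bonds this is the Fourier transform on $\Z_m$. There are $2m$ inner
bonds formed by given pancakes $a,b$. A function \eqref{twopancake} with
$f=g=\sigma$ vanishes unless $a$ and $b$ are neighbours. Since
$\zeta^{q+q'}=\varepsilon$, it is constant on $\Omega_\beta$ for each of these
bonds $\beta$. The $2m$ choices of $(q,\varepsilon)$ give distinct characters
of the pair of colours, hence linearly independent functions.
\end{proof}

For $t=\pm1$, the invariant subspace generated by $(\sigma,\sigma)$ turns out
to be very small.

\begin{proposition}\label{intertwine}
Let $t=\pm1$. For a function $v$ on $\{1,\dots,n\}$, define a pair of functions
on $\Delta$ by
$$
Jv=\big(v(u+e)+\varepsilon t\,v(u),\ \ v(u+e)+t\,v(u)\big).
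$$
Then $M_{t,\varepsilon}J=JK_\varepsilon$ and $J\delta_n=(\sigma,\sigma)$.
\end{proposition}

\begin{proof}
Put $V(k)=v(1)+\dots+v(k)$, and consider the functions $p=v(u+e)$ and $w=v(u)$
on $\Delta$. By definition,
$$
Xp=V(d+e)-V(e),\qquad Xw=V(d),\qquad Yp=ep,\qquad Yw=V(e).
$$
Since $t^2=1$, the first component of $M_{t,\varepsilon}Jv$ equals
\begin{align*}
&(d+e)(p+\varepsilon tw)-t\big(V(d+e)-V(e)\big)-\varepsilon V(d)-ep-tV(e)\\
&\qquad=\big(dp-\varepsilon V(d)\big)
+\varepsilon t\big((d+e)w-\varepsilon V(d+e)\big)\\
&\qquad=(K_\varepsilon v)(u+e)+\varepsilon t\,(K_\varepsilon v)(u).
\end{align*}
The computation for the second component is obtained by replacing $t$ with
$\varepsilon t$. Finally, on $\Delta$ we have $u<n$, and $u+e=n$ exactly when
$d=1$.
\end{proof}

\begin{corollary}\label{detect}
Assume that an eigenfunction of $L$ with eigenvalue $\lambda$ is not orthogonal
to a bond function.

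{\rm1)} If this bond function has the form \eqref{onepancake}, then $\lambda$
is an eigenvalue of $K_t$.

{\rm2)} If it has the form \eqref{twopancake}, then $\lambda$ is an eigenvalue
of $M_{t,\varepsilon}$. Moreover, if $t=\pm1$, then $\lambda$ is an eigenvalue
of $K_\varepsilon$; and if $t=0$, then $\lambda=1$.
\end{corollary}

\begin{proof}
Since $L$ is self-adjoint, $\lambda$ occurs in every invariant subspace that
contains the bond function. For $t=\pm1$ take the image of $J$. For $t=0$ note
that $Y\sigma=e\sigma$, whence
$M_{0,\varepsilon}(\sigma,\sigma)=(\sigma,\sigma)$.
\end{proof}

\begin{definition}
Denote by $\gamma_m^{(2)}(n)$ the least of the numbers $\gamma_m^{(1)}(n)$ and
$\nu_n(t,\varepsilon)$, where $t\in T_m$, $|t|<1$, and $\varepsilon$ is
admissible.
\end{definition}

All these numbers are nonzero eigenvalues of $L$, so that for every $m$
\begin{equation}\label{chain}
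\gamma_m(n)\le\gamma_m^{(2)}(n)\le\gamma_m^{(1)}(n).
\end{equation}

\begin{thm}\label{two}
If $m$ is even, then $\gamma_m(n)=\gamma_m^{(2)}(n)$ for all $n\ge2$.
\end{thm}

\begin{proof}
By Theorem~\ref{bonds} and Lemma~\ref{span}, Corollary~\ref{detect} applies to
$\lambda=\gamma_m(n)$. Since $\pm1\in T_m$, this number is a nonzero eigenvalue
either of some $K_t$ with $t\in T_m$, or of some $M_{t,\varepsilon}$ with
$t\in T_m$ and $|t|<1$. In both cases it is at least $\gamma_m^{(2)}(n)$.
\end{proof}

The second pancake cannot be dispensed with, even in the smallest case.

\begin{example}{\rm
Let $n=2$, $m\ge6$, and $c=\cos(2\pi/m)\ge\frac12$. The function
$\zeta^{\chi(1)-\chi(2)}$ is an eigenfunction of $L$ with eigenvalue $1-c$. On
the other hand,
$$
K_t-(1-c)=\begin{pmatrix}1+c-t&-t\\-t&c\end{pmatrix}.
$$
The determinant of this matrix is concave in $t$. It equals $c^2+2c-1>0$ at
$t=-1$, and $c-c^2>0$ at $t=c$. So the matrix is positive definite for
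$-1\le t\le c$, and $\gamma_m(2)\le1-c<\gamma_m^{(1)}(2)$.}
\end{example}

\section{Burnt pancakes}

\begin{thm}\label{burnt}
For $m=2$ and $m=4$ and for every $n\ge2$,
$$
\gamma_m(n)=\gamma_m^{(1)}(n)=\mu_n(-1).
$$
In particular, the spectral gap of the burnt pancake graph is the least
eigenvalue of the matrix $D+H$ of order $n$.
\end{thm}

\begin{proof}
Here $T_m\subset\{-1,0,1\}$. We have $\mu_n(-1)<1$ by Lemma~\ref{basic}, and
$\mu_n(0)=1$, so that $\gamma_m^{(1)}(n)=\mu_n(-1)$ and $\gamma_m(n)<1$. By
Theorem~\ref{bonds}, Lemma~\ref{span}, and Corollary~\ref{detect}, the number
$\gamma_m(n)$ is then an eigenvalue of $K_1$, $K_0$, or $K_{-1}$. The only
eigenvalue of these operators in the interval $(0,1)$ is $\mu_n(-1)$.
\end{proof}

Although one pancake suffices to find the second eigenvalue, it accounts for
only $n$ of the independent eigenfunctions. The others come from
Proposition~\ref{intertwine}.

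\begin{corollary}
For $n\ge2$, the second largest eigenvalue of the burnt pancake graph has
multiplicity $n(n-1)$.
\end{corollary}

\begin{proof}
Let $\gamma=\mu_n(-1)$, and let $v$ be the corresponding eigenvector of
$K_{-1}$; it is unique up to a scalar by Lemma~\ref{basic}. Put
$F_a=(-1)^{\chi(a)}v(\pi(a))$. For $b\ne a$, let $F_{ab}$ be the function
\eqref{twopancake} with $q=1$, $\varepsilon=-1$, and $(f,g)=Jv$. These are
eigenfunctions of $L$ with eigenvalue $\gamma$.

Since $\gamma$ is not an eigenvalue of $K_1$, Proposition~\ref{intertwine}
shows that the projection of any bond function to the eigenspace is a multiple
of some $F_a$ or $F_{ab}$. (The case $q=0$, $\varepsilon=-1$ reduces to $q=1$
by interchanging $a$ and $b$.) By Theorem~\ref{bonds}, the eigenspace is the
sum of the spaces $W_a$ spanned by $F_a$ and all $F_{ab}$. This sum is direct,
because the functions in $W_a$ depend on the colours through the character
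$(-1)^{\chi(a)}$.

It remains to check that $\dim W_a=n-1$. The function $\sum_bF_{ab}$ has the
form \eqref{onepancake}, so it is a multiple of $F_a$. This settles the case
$n=2$. For $n\ge3$ it shows that $W_a/\mathbb CF_a$ is a quotient of the
standard irreducible $(n-2)$-dimensional module of the group $S_{n-1}$ that
permutes the pancakes other than $a$. Suppose that this quotient is zero. Then
$F_{ab}$ does not depend on the position of $b$ when $a$ is on top, i.e.,
$v(2)=\dots=v(n)$. The equations
$$
(1-\gamma)v(n)=-v(1),\qquad(2-\gamma)v(n-1)=-v(1)-v(2)
$$
now give $v(n)=-v(2)$, whence $v=0$, a contradiction.
\end{proof}

\section{Asymptotics of the spectral gap}

In this section $n\to\infty$, and the constants in the $O$-symbols may depend
on $m$ or $t$.

\begin{thm}\label{asymptotics}
Fix $m\ge2$, and define $\kappa_m$ by \eqref{kappa}. Then

{\rm1)} $\gamma_m(n)=1-\kappa_m/n+O(n^{-2}\log n)$. In particular, the spectral
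gap of $\PP_m(n)$ tends to $1$ if $m=2$, and to $2$ if $m\ge3$.

{\rm2)} $\gamma_m(n)=\gamma_m^{(2)}(n)$ for all sufficiently large $n$.

{\rm3)} For all sufficiently large $n$, we have
$\gamma_m(n)=\gamma_m^{(1)}(n)$ if $m\le6$, and
$\gamma_m(n)<\gamma_m^{(1)}(n)$ if $m\ge7$.
\end{thm}

\begin{proof}
We need several lemmas. The first two show that the least eigenvalues of $K_t$
and $M_{t,\varepsilon}$ are separated from the rest of the spectrum, and the
next two compute these eigenvalues. The operators are real, so in the lemmas we
consider only real functions.

\begin{lemma}\label{local}
Let $0<\theta\le\min(\frac12,1-t)$ and $R=\lceil2/\theta\rceil$. Then the
operator $K_t$ of any order $\ell$ satisfies
$$
\langle v,K_tv\rangle\ge\frac34\,v(\ell)^2+\frac32\sum_{u<\ell}v(u)^2
-4R\sum_{u\le R}v(u)^2 .
$$
\end{lemma}

\begin{proof}
As before, $d=\ell+1-u$. Let $v'$ coincide with $v$ where $d>R$ and vanish
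elsewhere. Every term of $\langle v,Hv\rangle-\langle v',Hv'\rangle$ involves a
point with $d\le R$, and there are at most $R$ such points. Hence, by the
inequality $2|\alpha\beta|\le\frac14\alpha^2+4\beta^2$,
\begin{align*}
|\langle v,Hv\rangle-\langle v',Hv'\rangle|
&\le2\sum_{u:\,d\le R}\ \sum_{u'\le d}|v(u)v(u')|\\
&\le\frac14\sum_{u:\,d\le R}d\,v(u)^2+4R\sum_{u'\le R}v(u')^2 .
\end{align*}
Applying Lemma~\ref{basic} to $v'$, we obtain
$$
\langle v,K_tv\rangle\ge\theta\sum_{u:\,d>R}d\,v(u)^2
+\frac34\sum_{u:\,d\le R}d\,v(u)^2-4R\sum_{u\le R}v(u)^2 .
$$
It remains to note that $\theta d>2$ for $d>R$.
\end{proof}

\begin{lemma}\label{second}
Let $A$ be either $K_t$ with a fixed $t<1$, or $M_{t,\varepsilon}$ with a fixed
$|t|<1$. For large $n$, the second smallest eigenvalue of $A$, counted with
multiplicity, is at least $\frac65$.
\end{lemma}

\begin{proof}
It suffices to find a hyperplane in which every unit vector $h$ satisfies
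$\langle h,Ah\rangle\ge\frac54-O(1/n)$. In proving this inequality we may
assume that $\langle h,Ah\rangle\le2$.

For $A=K_t$, take $\theta=\min(\frac12,1-t)$ and the hyperplane $h(n)=0$. Since
$K_t\ge\theta D$, we have $\sum_{u\le R}h(u)^2=O(1/n)$, and the claim follows
from Lemma~\ref{local}.

For $A=M_{t,\varepsilon}$, take $\theta=\min(\frac12,1-|t|)$ and the hyperplane
orthogonal to $(\sigma,\sigma)$. Write $h=(f,g)$ and $|h|^2=f^2+g^2$. The
operator $M''$ is a direct sum of nonnegative operators over the lines
$d=\mathrm{const}$. In the coordinates $(f\pm g)/\sqrt2$, its part on the line
$d=1$ is $K_1\oplus K_{-1}$, with both summands of order $n-1$. Since $f+g$ has
zero sum on this line, Lemma~\ref{basic} gives
$\langle h,M''h\rangle\ge\frac12\sum_{d=1}|h|^2$. Applying Lemma~\ref{local} to
$M'$ on every line $e=\mathrm{const}$ and adding, we obtain
$$
\langle h,Ah\rangle\ge\frac54-4R\sum_{u\le R}|h|^2 .
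$$
Let us estimate the last sum. By \eqref{coercive},
$\sum_\Delta d\,|h|^2\le2/\theta$. Further, for every point $y=(u,d,e)$,
$$
e\,f(y)^2\le2\sum_{y'\sim y}\big(f(y)-g(y')\big)^2+2\sum_{y'\sim y}g(y')^2 .
$$
Each $y'$ is related to at most $R$ points with $u\le R$. So \eqref{Mtwo}
implies $\sum_{u\le R}ef^2\le4+2R$, and the same holds for $g$. Since
$d+e\ge n+1-R$ for $u\le R$, we conclude that $\sum_{u\le R}|h|^2=O(1/n)$.
\end{proof}

The next lemma is a version of the Temple--Kato inequality \cite{K}.

\begin{lemma}\label{temple}
Let $A$ be a positive definite symmetric matrix with eigenvalues
$\lambda_1\le\lambda_2\le\dots$, where $\lambda_2\ge\frac65$. For a vector $h$
and a number $\rho\le\frac{11}{10}$, put $r=(A-\rho)h$ and
$\eta=\langle r,A^{-1}r\rangle$. Then
$$
|\lambda_1-\rho|\,\big(\|h\|^2-120\,\eta\big)\le|\langle r,h\rangle|+12\,\eta .
$$
\end{lemma}

\begin{proof}
Let $h_i$ be the coordinates of $h$ in an orthonormal eigenbasis, and let
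$S=\sum_{i\ge2}(\lambda_i-\rho)h_i^2$. For $i\ge2$ we have
$(\lambda_i-\rho)/\lambda_i\ge\frac1{12}$ and $\lambda_i-\rho\ge\frac1{10}$.
Hence $0\le S\le12\eta$ and $h_1^2\ge\|h\|^2-120\eta$. It remains to use the
equality $(\lambda_1-\rho)h_1^2=\langle r,h\rangle-S$.
\end{proof}

\begin{lemma}\label{least}
For fixed $t$ with $-1\le t<1$ in the first formula and $|t|<1$ in the other
two, the following relations hold up to an error $O(n^{-2}\log n)$:
$$
\mu_n(t)=1-\frac{t^2}{n},\qquad
\nu_n(t,1)=1-\frac{t^2+t}{n},\qquad
\nu_n(t,-1)=1-\frac{t^2}{n}.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{second}, we may apply Lemma~\ref{temple}. Denote by $\one$ the
constant function $1$.

For $A=K_t$, take $h=\delta_n+\frac tn\delta_1$ and $\rho=1-t^2/n$. Since
$K_t\delta_n=\delta_n-t\delta_1$ and $K_t\delta_1=n\delta_1-t\one$, we have
$$
r=\frac{t^2}{n}(\delta_n-\one)-\frac{\rho t}{n}\,\delta_1 .
$$
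Thus $r(n)=0$ and all values of $r$ are $O(1/n)$, so that
$\langle r,h\rangle=O(n^{-2})$. Lemma~\ref{basic} gives
$\eta=O(\langle r,D^{-1}r\rangle)=O(n^{-2}\log n)$. Since $\|h\|\ge1$, the
first formula follows.

For $A=M_{t,\varepsilon}$, let $\tau$ be the characteristic function of the
line $u=1$ in $\Delta$. Then
$$
X\sigma=\tau,\quad Y\sigma=e\sigma,\quad X\tau=Y\tau=\one,\quad
d\sigma=\sigma,\quad(d+e)\tau=n\tau .
$$
Put $t_1=t$ and $t_2=\varepsilon t$, and take
$$
h=\Big(\sigma+\frac{t_1}n\tau,\ \sigma+\frac{t_2}n\tau\Big),\qquad
\rho=1-\frac\kappa n,\qquad\kappa=t^2+\frac{t_1+t_2}2 .
$$
The above identities give
$$
Ah=\Big(\sigma-\frac{t^2+t_2}n\,\one,\ \ \sigma-\frac{t^2+t_1}n\,\one\Big),
$$
whence
$$
r=\frac1n\big(\kappa\sigma-(t^2+t_2)\one-\rho t_1\tau,\ \
\kappa\sigma-(t^2+t_1)\one-\rho t_2\tau\big).
$$
All values of $r$ are $O(1/n)$. So, by \eqref{coercive},
$$
\eta=O\Big(n^{-2}\sum_\Delta\frac1d\Big)=O(n^{-1}\log n).
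$$
The lines $d=1$ and $u=1$ have $n-1$ points each and one point in common. By
the choice of $\kappa$, we get
$\langle r,(\sigma,\sigma)\rangle=-\rho(t_1+t_2)/n$. Hence
$\langle r,h\rangle=O(1/n)$. Since $\|h\|^2=2n+O(1)$, Lemma~\ref{temple} yields
$\nu_n(t,\varepsilon)=\rho+O(n^{-2}\log n)$.
\end{proof}

We can now prove the theorem. The maximum of $t^2$ over
$t\in T_m\setminus\{1\}$ is
$$
\kappa_m^{(1)}=\begin{cases}1&\text{for even }m,\\
\cos^2(\pi/m)&\text{for odd }m.\end{cases}
$$
By Corollary~\ref{schreier} and Lemma~\ref{least},
\begin{equation}\label{gammaone}
\gamma_m^{(1)}(n)=1-\kappa_m^{(1)}/n+O(n^{-2}\log n).
\end{equation}

Let us compare this with the numbers $\nu_n(t,\varepsilon)$, where $t\in T_m$
and $|t|<1$. The sign $\varepsilon=-1$ is admissible only for even $m$, and
then $t^2<1=\kappa_m^{(1)}$. For $\varepsilon=1$, the coefficient $t^2+t$ is
positive only if $t>0$. This requires $m\ge5$, and the largest coefficient is
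then $c^2+c$ with $c=\cos(2\pi/m)$. For $m=5$ we have
$c^2+c<\frac12<\cos^2(\pi/5)$. For $m=6$ we have $c^2+c=\frac34<1$. For $m\ge7$
we have $c>0.62$, so that $c^2+c>1\ge\kappa_m^{(1)}$. It follows that
assertions 1) and 3) hold with $\gamma_m^{(2)}(n)$ in place of $\gamma_m(n)$.
Thus it suffices to prove 2). For even $m$ this is Theorem~\ref{two}, and the
proof in this case is complete.

Let $m$ be odd, and let $f$ be an eigenfunction of $L$ with eigenvalue
$\gamma_m(n)$. Reduction of colours from $\Z_{2m}$ to $\Z_m$ commutes with the
flips. So the pullback $\tilde f$ of $f$ to $\PP_{2m}(n)$ is an eigenfunction
with the same eigenvalue. Suppose that $\tilde f$ is orthogonal to the
indicators of all bonds. Then Lemma~\ref{glue} and assertion 1) for the even
number $2m$ give
$$
\gamma_m(n)\ge\frac n{n-1}\,\gamma_{2m}(n-1)
=1-\frac{\kappa_{2m}-1}{n}+O(n^{-2}\log n).
$$
But $\kappa_6=1$, and $\kappa_{2m}=\cos(\pi/m)+\cos^2(\pi/m)$ for $m\ge5$. In
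both cases $\kappa_{2m}-1<\cos^2(\pi/m)=\kappa_m^{(1)}$. For large $n$ this
contradicts \eqref{chain} and \eqref{gammaone}.

Hence, by Lemma~\ref{span}, for large $n$ the function $\tilde f$ is not
orthogonal to some bond function on $\PP_{2m}(n)$. Now $\tilde f$ does not
change when $m$ is added to the colour of any one pancake. Therefore the
parameter $q\in\Z_{2m}$ of this bond function is even, and in the case
\eqref{twopancake} so is $q'$. It follows that $t\in T_m$. Moreover, in the
case \eqref{twopancake} we have $\varepsilon=1$, since $\varepsilon=-1$ would
mean $q+q'=m$ in $\Z_{2m}$, and $m$ is odd. By Corollary~\ref{detect},
$\gamma_m(n)$ is a nonzero eigenvalue either of some $K_t$ with $t\in T_m$, or
of some $M_{t,1}$ with $t\in T_m$ and $|t|<1$. Thus
$\gamma_m(n)\ge\gamma_m^{(2)}(n)$, which together with \eqref{chain} proves 2).
\end{proof}

\end{document}
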